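\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\qb}{{\bf q}}
\newcommand{\Kb}{{\bf K}}
\newcommand{\bb}{{\bf b}}
\newcommand{\Bb}{{\bf B}}
\newcommand{\Lh}{\widehat L}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}

\begin{document}

\title{Loss of the switching tube at weak damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the distribution of the paths along which a weakly damped system with two dynamical variables switches between its stable states, in the limit where the damping $\gamma$ and the noise intensity $D$ vanish together. Detailed balance is not assumed. In both wells the cross-section of the distribution is proved to be a theta function of a single phase, with a variance given by one quadrature. The paths form a narrow tube if and only if $D\ll\gamma^3$, so the tube is lost well before the Kramers turnover $D\sim\gamma^2$. The result is made explicit for the parametrically driven oscillator.
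\end{abstract}

\maketitle

Weak noise makes a bistable system jump occasionally from one stable state to the other. The rate of the jumps has been studied since the work of Kramers \cite{Kramers}. Without detailed balance, its exponent follows from a variational problem \cite{FW}. Its prefactor was analyzed in Refs.~\cite{MS,BR} and was recently established for drifts with a smooth transverse decomposition \cite{Nectoux}. Many resonators in which switching is observed are weakly damped. As the damping $\gamma$ decreases, the rate undergoes a turnover to energy diffusion \cite{Kramers,MM}, which has also been examined for a driven oscillator \cite{Boness}. In terms of the noise intensity $D$, the turnover occurs at $D\sim\gamma^2$.

Less is known about the paths. Chan, Dykman, and Stambaugh \cite{CDS,CDS2} derived and measured their distribution. For two variables it reads
\begin{equation}\label{eq:old}
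p_{12}=W_{12}\,v^{-1}(Q/2\pi)^{1/2}e^{-Q\xi^2/2},
\end{equation}
where $W_{12}$ is the switching rate, $\xi$ is the distance from the most probable switching path (MPSP), $v$ is the velocity on this path, and $Q$ solves a differential equation along it. Transition path theory expresses such distributions exactly through solutions of boundary value problems \cite{TPT,LN}, and limit laws are known for the duration of the paths in simple models \cite{Cerou,Bakhtin}. The asymptotic results on paths keep the drift fixed as $D\to0$. At weak damping, however, the MPSP is a spiral with of order $1/\gamma$ turns, and an expansion about it is not uniform in $\gamma$. Neighboring turns already overlapped near the stable states in the experiment \cite{CDS}, and those regions were left out of the analysis. We know of no result on the path distribution when $\gamma$ and $D$ are both small.

In this paper we find the distribution in this joint limit, for any power-law relation between the effective temperature $D/\gamma$ and $\gamma$. The result contains Eq.~(\ref{eq:old}) as a limiting case, gives $Q$ in closed form, and provides a necessary and sufficient condition for the tube to exist. The proof assumes no knowledge of the stationary distribution and no smoothness of the quasipotential.

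We consider the motion
\begin{equation}\label{eq:model}
\dot\qb=\Kb+{\bf f}(t),\qquad \Kb=\hat\epsilon\nabla g+\gamma\bb,\qquad
\langle f_n(t)f_m(t')\rangle=2D\delta_{nm}\delta(t-t')
\end{equation}
in the plane. Here ${\bf f}$ is Gaussian, $\hat\epsilon$ is the permutation tensor, and $g(\qb)$ and $\bb(\qb)$ are smooth and independent of $\gamma,D$. The diffusion is assumed recurrent. The function $g$ has a nondegenerate saddle at the origin, where $g=0$ and $\bb=0$. Two homoclinic loops bound the wells $\Omega_1,\Omega_2$. In each well $g<0$, and the only critical point is a nondegenerate minimum.

Let $X=\hat\epsilon\nabla g\cdot\nabla$ be the derivative along the undamped motion. For its orbit $g=E$ in a given well, with period $\tau(E)$, put
\begin{equation}
F(E)=-\oint\bb\cdot\nabla g\,dt,\qquad M(E)=\oint|\nabla g|^2dt,\qquad \beta=F/M .
\end{equation}
We assume that $F>0$ on all orbits in the wells, including the loops, and that $\nabla\cdot\bb<0$ at the minima. We write $T=D/\gamma$ and $\kappa=D/\gamma^3$.

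The stable states are represented by the sets $A_i=\{\qb\in\Omega_i:g\le e_i\}$, with fixed negative levels $e_i$ above the minima. The system starts in $A_1$ with a density $\nu$ bounded by a power of $1/\gamma$. Its switching path runs from the last exit from $A_1$ to the first arrival in $A_2$. The mean time that this path spends per unit area is
\begin{equation}
P(\qb)=G(\qb)h(\qb),
\end{equation}
where $G$ is the occupation density up to the arrival in $A_2$, and $h$ is the probability of reaching $A_2$ before $A_1$ \cite{TPT}. The density $P$ is the counterpart of $p_{12}/W_{12}$.

The physical picture is as follows. In one turn $g$ changes by $\gamma F$ and acquires a variance $2DM$. If the spacing of the turns is taken as a phase $2\pi$, the phase variance per turn is $8\pi^2DM/(\gamma F)^2$. An interval $dE$ contains $dE/\gamma F$ turns. If all paths are in phase at the saddle, the variance at level $E$ should be
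\begin{equation}\label{eq:sigma}
\sigma^2(E)=8\pi^2\kappa\int_E^0\frac{M(E')}{F^3(E')}\,dE' .
\end{equation}

To define the phase we use the action $S_0(g)+\gamma S_1$, where $S_0=\int_0^g\beta\,dE$ is the known weak-damping action \cite{DMSS} and
\begin{equation}\label{eq:S1}
XS_1=-\beta(\bb+\beta\nabla g)\cdot\nabla g,\qquad \oint(\bb+2\beta\nabla g)\cdot\nabla S_1\,dt=0 .
\end{equation}
Set $\Bb=\bb$, $\Bb'=0$ in $\Omega_2$, and $\Bb=\bb+2\beta\nabla g$, $\Bb'=2\nabla S_1$ in $\Omega_1$. The fields $\hat\epsilon\nabla g+\gamma\Bb+\gamma^2\Bb'$ are the downhill and uphill velocities of Ref.~\cite{CDS}, expanded in $\gamma$. The phase that they approximately conserve is
\begin{equation}\label{eq:psi}
\psi=-\frac{2\pi}{\gamma}\int_g^0\frac{dE}{F}+\psi_0,\qquad
X\psi_0=-\frac{2\pi}{F}\Bb\cdot\nabla g,\qquad
\oint\Big(\Bb\cdot\nabla\psi_0+\frac{2\pi}{F}\Bb'\cdot\nabla g\Big)dt=0 .
\end{equation}
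It is defined modulo $2\pi$, with $\psi_0\to0$ at the saddle. The line $\psi=0$ is a spiral. Related phases for noise-free separatrix crossing were obtained by second-order averaging in Ref.~\cite{NO}.

Our result is that in both wells
\begin{equation}\label{eq:theta}
P(\qb)\simeq\frac{1}{\gamma F(g)}\sum_{k=-\infty}^{\infty}e^{ik\psi-k^2\sigma^2(g)/2} .
\end{equation}
The precise statement is as follows. {\it Fix $n_0>1$ and let $\gamma\to0$ with $\gamma^{n_0}\le T\le\gamma^{1/n_0}$. For every smooth $\chi$ with compact support in $\Omega_i\setminus A_i$, $i=1,2$,}
\begin{equation}\label{eq:main}
\int\chi\,e^{ik\psi}\,\gamma FP\,d\qb-\int\chi\,e^{-k^2\sigma^2/2}\,d\qb\;\to\;0
\end{equation}
{\it uniformly in the integers $|k|\le\gamma^{-1/50}$.} This describes histograms of position and phase, at a resolution finer than the spacing of the turns. It is not a pointwise statement.

We now prove Eq.~(\ref{eq:main}), leaving three estimates to the appendices. By passing to subsequences it suffices to treat the cases (i) $k=0$, (ii) $k^2\kappa\to\infty$, and (iii) $k\ne0$ with $k^2\kappa$ bounded. In cases (i) and (ii) let $\delta$ be a small constant. In case (iii), where $T\le C\gamma^2$, let $\delta=\gamma^{4/5}$. The {\it band} is the set $-2\delta\le g\le-\delta$ in the well under study. The letters $c,C$ denote positive constants, and $O(|g|^{n-})$ means $O(|g|^{n-\varepsilon})$ for every $\varepsilon>0$. The generator of Eq.~(\ref{eq:model}) is $L=\Kb\cdot\nabla+D\Delta$, and $L^*$ is its adjoint.

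Appendix A extends $S_0+\gamma S_1$ to a function $S$ in each well such that, for $g\le-\delta/4$ and any prescribed $N$,
\begin{equation}\label{eq:V}
V\equiv e^{S/T}L^*e^{-S/T}=O(\gamma^N),\qquad LS=-\gamma|\nabla S|^2+O(D|g|^{0-}) .
\end{equation}
Outside $A_i$ one has $|\nabla S|^2\ge c|g|$, and therefore $Le^{S/2T}\le0$ there.

Consider first the initially empty well. Stopping the supermartingale $e^{S/2T}$ shows that from $g\le-2\delta$ the system reaches $g=-\delta$ before $A_2$ with probability at most $e^{-c\delta/T}$. Hence $h\to1$ on the support of $\chi$. In this well we put $u=G$ and $\Lh=L$, and replace $V$ by zero in what follows. Then $\Lh^*u=0$, and the flux $j=\oint_{\partial A_2}D|\nabla u|\,dl$ equals 1.

In the initially occupied well we put
\[
G=we^{-S/T},\qquad h=ue^{S/T},\qquad \Lh=D\Delta-(\Kb+2\gamma\nabla S)\cdot\nabla .
\]
Then $P=wu$, $(\Lh+V)w=-\nu e^{S/T}$, and $(\Lh^*+V)u=0$ outside $A_1$. The operator $\Lh$ describes the uphill motion run backward in time. Appendix B shows that
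\begin{equation}\label{eq:w}
w=w_0[1+o(1)]\quad\text{uniformly for }g\le-\delta,
\end{equation}
with a constant $w_0$. With $h=0$ on $A_1$, $Lh$ is the measure $D|\nabla h|\,dl$ on $\partial A_1$. Dynkin's formula for $h$ thus gives $\oint DG|\nabla h|\,dl=1$. Consequently $w_0j\to1$, where $j=\oint_{\partial A_1}D|\nabla u|\,dl$.

In both wells we have arrived at the same problem. We have $P=[1+o(1)]u/j$ on the support of $\chi$, and for every $f$ that vanishes for $g\ge-\delta/4$,
\begin{equation}\label{eq:green}
\int_{\Omega_i\setminus A_i}u\,(\Lh+V)f\,d\qb=\oint_{\partial A_i}f\,D|\nabla u|\,dl .
\end{equation}
The leading drift of $\Lh$ is $\pm(X+\gamma\Bb\cdot\nabla)$, with the upper sign in $\Omega_2$. In either well the orbit average of $\pm\Bb\cdot\nabla g$ is $-F/\tau$. We add to $\psi$ the correction $\gamma\psi_1$ of Appendix A, which does not affect Eq.~(\ref{eq:main}). Then
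\begin{equation}\label{eq:Lpsi}
\Lh\psi=O\big((\gamma^2+T)|g|^{-1-}\big),\qquad
\gamma^2|\nabla\psi|^2=\Gamma+O(\gamma|g|^{0-}),\qquad \Gamma=(2\pi|\nabla g|/F)^2 .
\end{equation}

We first bound the mass of $u$. Solve $\pm(Xg_1+\Bb\cdot\nabla g)=-F/\tau$ with $g_1$ of zero orbit average, and put $\bar g=g+\gamma g_1$. Then $\Lh\bar g=-[1+o(1)]\gamma F/\tau$ and $|\nabla\bar g|\le C$. Take $f=f(\bar g)$ with $f'=-|\bar g|^{-p}\eta(\bar g)$ and $p=0$ or $2$. Here $\eta$ decreases from 1 at $-\delta/2$ to 0 at $-\delta/3$, and $f=0$ beyond. Since $f''\ge-C|f'|/\delta$, $f\le C|f'|/\delta^2$, and $T\tau\ll\delta$, we have $(\Lh+V)f\ge c\gamma|f'|/\tau$. Equation (\ref{eq:green}) gives
\begin{equation}\label{eq:mass}
\gamma\int_{g\le-\delta}\frac{u}{\tau}\,d\qb\le Cj,\qquad
\gamma\int_{g\le-\delta}\frac{u}{\tau g^2}\,d\qb\le\frac{Cj}{\delta}.
\end{equation}

In case (ii), solve $\pm Xa-\gamma k^2\kappa\Gamma a=F\chi$ on each orbit. Expanding in the angle in which $\Gamma^{-1}X$ is a uniform rotation gives $\|a\|_{C^2}\le C/(\gamma k^2\kappa)$. By Eq.~(\ref{eq:Lpsi}),
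\[
\Lh(ae^{ik\psi})=F\chi e^{ik\psi}+O\big(\gamma+1/k^2\kappa\big).
\]
Equations (\ref{eq:green}) and (\ref{eq:mass}) show that the first integral in Eq.~(\ref{eq:main}) tends to zero. So does the second, which settles this case.

In cases (i) and (iii), the part of $\chi$ with zero orbit average contributes $o(1)$. This follows in the same way from the test function $\gamma a_1e^{ik\psi}$ with $\pm Xa_1=F\chi$. We may therefore take $\chi=\chi(g)$.

Let $a(g)$ have $n$th derivative $O(|g|^{-n-})$. Choose $a_1$ of zero orbit average so that $\pm Xa_1$ cancels the oscillating part of $\pm a'\Bb\cdot\nabla g-k^2\kappa\Gamma a$. By Appendix A, $a_1$ and its first two derivatives are $O(|g|^{-1-})$, $O(|g|^{-2-})$, and $O(|g|^{-3-})$. With Eq.~(\ref{eq:Lpsi}) this gives
\begin{equation}\label{eq:test}
\Lh\big[(a+\gamma a_1)e^{ik\psi}\big]
=-\frac{\gamma F}{\tau}\Big[a'-\frac{k^2}{2}(\sigma^2)'a\Big]e^{ik\psi}
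+O\big((1+|k|)\gamma(\gamma+T)|g|^{-2-}\big).
\end{equation}
Suppose that $a$ vanishes for $g\ge-\delta$. By Eq.~(\ref{eq:mass}), the integral of the remainder against $u$ is $O(j(1+|k|)(\gamma+T)\delta^{-1-})=o(j)$.

Let $\eta(g)$ now decrease from 1 to 0 across the band. The choice $k=0$, $a=\eta$ in Eqs.~(\ref{eq:green}) and (\ref{eq:test}) shows that the positive measure $-(\gamma F/\tau)\eta'u\,d\qb/j$ has mass $1+o(1)$. Next take $a=\eta\tilde a$, where
\[
\tilde a(E)=\int_{e_i}^E\tau\chi\,e^{-k^2[\sigma^2(E')-\sigma^2(E)]/2}\,dE' .
\]
The bracket in Eq.~(\ref{eq:test}) becomes $\tau\chi+\tilde a\eta'$, and $\tilde a=\tilde a(0)+o(1)$ in the band. Hence
\begin{equation}\label{eq:transport}
\frac1j\int\chi e^{ik\psi}\gamma Fu\,d\qb
=-\frac{\tilde a(0)}{j}\int e^{ik\psi}\frac{\gamma F}{\tau}\eta'u\,d\qb+o(1).
\end{equation}
Since $\tilde a(0)=\int\chi e^{-k^2\sigma^2/2}d\qb$, this proves case (i). For case (iii) we need the paths to be in phase near the saddle. Appendix C shows that in both wells
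\begin{equation}\label{eq:pin}
\frac{\gamma}{\delta\,\tau(-\delta)}\int_{\rm band}|e^{ik\psi}-1|\,u\,d\qb=o(j).
\end{equation}
The right-hand side of Eq.~(\ref{eq:transport}) is then $\tilde a(0)+o(1)$, which completes the proof.

The first harmonic of the phase distribution is $e^{-\sigma^2/2}$. The paths therefore concentrate on a small fraction of the spacing between turns if and only if $D/\gamma^3\to0$. For $D/\gamma^3\to\infty$ the phase is uniform and $P\simeq1/\gamma F$. In the whole range $\gamma^3\ll D\ll\gamma^2$ there is no tube, although the energy exchanged per turn is much larger than $T$ and the turnover has not been reached. The phase-averaged current is the same at all levels and for all $\kappa$.

For $\gamma^{1/25}\ll\kappa\ll1$, the range of $k$ in Eq.~(\ref{eq:main}) resolves the peak, and $\psi/\sigma$ is asymptotically a standard normal variable. With $\psi=2\pi|\nabla g|\xi/\gamma F$ and $v=|\nabla g|$ we recover Eq.~(\ref{eq:old}), with
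\begin{equation}
Q^{-1}=\frac{2TF^2}{|\nabla g|^2}\int_g^0\frac{M}{F^3}\,dE .
\end{equation}
For smaller $\kappa$ the theorem gives the concentration of the paths, but not the shape of the peak.

The parametric oscillator of Ref.~\cite{CDS} has $\bb=-\qb$, $\gamma=1/\zeta$, and $g=q^4/4-(1-\mu)q_1^2/2+(1+\mu)q_2^2/2$. For $|\mu|<1$ it satisfies all our assumptions, with recurrence following from $Lg<0$ at large $q$. By the divergence theorem, $F$ and $M$ are the integrals of $2$ and $4q^2+2\mu$ over the interior of the orbit. In polar coordinates,
\begin{equation}
F=2\int(f_\alpha^2+4E)^{1/2}d\alpha,\qquad
M=\int(4f_\alpha+2\mu)(f_\alpha^2+4E)^{1/2}d\alpha,\qquad f_\alpha=\cos2\alpha-\mu,
\end{equation}
where the integrals run over $|\alpha|<\pi/2$, $f_\alpha>2|E|^{1/2}$. Near the minimum $E_m=-(1-\mu)^2/4$, Eq.~(\ref{eq:sigma}) becomes
\begin{equation}
\sigma^2\approx\frac{2(1-\mu)(2-\mu)}{E-E_m}\,\frac{D}{\gamma^3}.
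\end{equation}
Thus, for small $\kappa$, the turns merge at a distance of order $T^{1/2}/\gamma$ from the stable state. This exceeds the fluctuation amplitude $T^{1/2}$ by a factor $1/\gamma$. It agrees qualitatively with the overlap reported in Ref.~\cite{CDS}. In that experiment $\gamma\approx0.2$ and the frequency of small vibrations in the rotating frame was about $0.5$, so we attempt no quantitative comparison.

Equation (\ref{eq:theta}) also locates the lack of time-reversal symmetry. The variance (\ref{eq:sigma}) has the same form uphill and downhill, whether or not detailed balance holds. The asymmetry resides in the position of the ridge. Let $\psi^{\rm r}$ be the phase (\ref{eq:psi}) of the motion with reversed dissipation, $\Bb=-\bb$, $\Bb'=0$. In $\Omega_1$,
\begin{equation}
X(\psi-\psi^{\rm r})=-\frac{4\pi}{F}(\bb+\beta\nabla g)\cdot\nabla g .
\end{equation}
For the oscillator the right-hand side does not vanish identically, because $\bb\cdot\nabla g$ changes sign on small orbits. The two spirals then differ by a fraction of their spacing that is independent of $\gamma$. For $D\gg\gamma^3$ this difference disappears from the limiting distribution.

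In conclusion, the switching paths of a weakly damped planar system are distributed according to the theta function (\ref{eq:theta}), and they form a tube precisely when $D\ll\gamma^3$. The theorem concerns isotropic white noise and regions at a fixed distance from the loops and the stable states. Its extension to more variables remains open.

\appendix
\setcounter{secnumdepth}{1}

\section{Averaging near the loops}

The isochore Morse lemma \cite{CV} states that, near a nondegenerate critical point in the plane, a smooth function is a smooth function of a quadratic form in suitable smooth area-preserving coordinates. Near a minimum, orbit averaging and the inversion of $X$ on functions of zero average therefore preserve smoothness. In a small square about the saddle we obtain, after rescaling, coordinates with
\[
g=-xy,\qquad X=\lambda(g)(x\partial_x-y\partial_y),\qquad\lambda>0 .
\]
The wells $\Omega_1$ and $\Omega_2$ occupy the quadrants $x,y>0$ and $x,y<0$. We write $r=|\qb|$.

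For every smooth $U=O(r^2)$, the {\it loop equation}
\begin{equation}\label{eq:loop}
Xs=U+g\times(\text{smooth function})
\end{equation}
has a smooth solution near a loop. The solution is multivalued with increment $\oint U\,dt$, and its branch at the saddle is $O(r^2)$. To construct it, integrate $U$ from the saddle along the axes and along the loop. Put $s=s(x,0)+s(0,y)$ in the square, and extend $s$ smoothly off the rest of the loop. Then $Xs-U$ vanishes on $g=0$ and is divisible by $g$.

Let $\theta$ be the angle variable, with $\theta=0$ on $x=y$. Let $\cC_n$ consist of the smooth functions in the well whose derivatives of all orders with respect to $g\partial_g$ and $\partial_\theta$ are $O(|g|^{n-})$. We have $\tau=-\lambda^{-1}\ln|g|+$ a smooth function. In the square, $\ln|x|$ and $\ln|y|$ equal $\frac12\ln|g|\pm\lambda\tau\theta/2\pi$. Outside the square, $\qb$ is a smooth function of $g$ and of the bounded time since leaving it. Hence $\tau^{\pm1}$, $\qb$, and all smooth functions of $\qb$ belong to $\cC_0$.

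Since $d\qb=\tau\,dg\,d\theta/2\pi$, inversion of the Jacobian matrix gives $\nabla\theta\in\cC_{-1}$. Thus $\nabla$ maps $\cC_n$ to $\cC_{n-1}$. Averaging and the inversion of $X=(2\pi/\tau)\partial_\theta$ preserve $\cC_n$. The derivatives $F'=-\oint\nabla\cdot\bb\,dt$ and $M'=\oint\Delta g\,dt$ lie in $\cC_0$. Therefore $F-F(0)$ and $\beta-\beta_0$ lie in $\cC_1$, where $\beta_0=\beta(0)$.

We have $TV=XS+\gamma[\bb\cdot\nabla S+|\nabla S|^2-T\Delta S-T\nabla\cdot\bb]$. We seek $S=\sum\gamma^nT^lS_{nl}$, with $S_{00}=S_0$ and $S_{0l}=S_{0l}(g)$, such that $TV=\gamma\sum\gamma^nT^lc_{nl}$ with constants $c_{nl}$. The lowest order is the first equation in (\ref{eq:S1}), with $S_{10}=S_1$ and $c_{00}=0$. The higher orders are
\[
XS_{n+1,l}+(\bb+2\beta\nabla g)\cdot\nabla S_{nl}
=c_{nl}+\Delta S_{n,l-1}+\delta_{n0}\delta_{l1}\nabla\cdot\bb-{\sum}'\nabla S_{n'l'}\cdot\nabla S_{n-n',l-l'} ,
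\]
where the sum omits the terms that contain $S_{00}$.

The orbit average of $(\bb+2\beta\nabla g)\cdot\nabla g$ is $F/\tau$. The average of this equation thus determines the $g$ derivative of the average of $S_{nl}$. The rest determines the oscillating part of $S_{n+1,l}$. We choose $c_{nl}$ so that division by $F$, which has a simple zero at the minimum, leaves a smooth function. Linearizing the equation for $XS_1$ at the minimum gives $\nabla S_1\perp\bb$ there. Hence $c_{10}=0$, as in Eq.~(\ref{eq:S1}).

Let $s$ solve Eq.~(\ref{eq:loop}) with $U=-\beta_0(\bb+\beta_0\nabla g)\cdot\nabla g$. It is single valued, and $X(S_1-s)\in\cC_1$ near the loop. With suitable integration constants, induction on $n+l$ gives
\begin{equation}\label{eq:classes}
S_0-\beta_0g\in\cC_2,\qquad S_1-s\in\cC_1,\qquad S_{01}\in\cC_1,\qquad S_{nl}\in\cC_{2-n-l}\quad(n+l\ge2).
\end{equation}
For $g\le-\delta/4$, each further order gains a factor $(\gamma+T)/\delta$, which is at most a positive power of $\gamma$. Truncating at a high order makes $V$ a constant plus $O(\gamma^N)$. The integral $\int_{A_i}Ve^{-S/T}d\qb$ is a boundary flux, exponentially small compared with $\int_{A_i}e^{-S/T}d\qb$. So the constant is also $O(\gamma^N)$. Equation (\ref{eq:classes}) gives $\Delta S=O(|g|^{0-})$ and $\nabla S=\beta\nabla g+O((\gamma+T)|g|^{0-})$. This proves Eq.~(\ref{eq:V}) and the lower bound on $|\nabla S|^2$.

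For the phase, let $z$ solve Eq.~(\ref{eq:loop}) with $U=-\Bb\cdot\nabla g$, where $\beta$ is replaced by $\beta_0$. Its increment is $\pm F(0)$, so that
\[
\varphi=2\pi(g+\gamma z)/\gamma F(0)
\]
is a smooth phase on both sides of the loop. The argument used for $S_1$ shows that Eq.~(\ref{eq:psi}) has a solution with $\psi_0-2\pi z/F(0)\in\cC_1$. The last condition in Eq.~(\ref{eq:psi}) allows us to solve $X\psi_1=-\Bb\cdot\nabla\psi_0-2\pi\Bb'\cdot\nabla g/F$ with $\psi_1\in\cC_0$. Applying $X+\gamma\Bb\cdot\nabla+\gamma^2\Bb'\cdot\nabla$ to the corrected phase then leaves $O(\gamma^2|g|^{-1-})$. The remaining drift of $\Lh$ is $O(\gamma(\gamma^2+T)|g|^{-1-})$. Together with $\nabla\psi=O(1/\gamma)$ and $\Delta\psi=O(|g|^{0-}/\gamma)$, this gives Eq.~(\ref{eq:Lpsi}).

Finally, put $\bar S=\beta_0g+\gamma s$. In case (iii), in the band,
\begin{equation}\label{eq:match}
S-\bar S=O(\delta^{2-})=o(\gamma^{3/2}),\qquad \psi-\varphi=O(\delta^{2-}/\gamma)=o(\gamma^{1/2}).
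\end{equation}

\section{Distribution in the occupied well}

Let $w^*$ be the maximum of $w$ on $g\le-\delta$. We begin with two crude bounds. Take $f=f(S)$ with $f'=\eta(S)e^{(1-\sqrt T)S/T}$ and $f(-\infty)=0$. Here $\eta$ decreases from 1 to 0 between $S_0(-2\delta/5)$ and $S_0(-\delta/3)$, and $f$ is continued by a constant to the rest of the plane. By Eq.~(\ref{eq:V}),
\[
Lf\le f'\big[-\gamma\sqrt T|\nabla S|^2+O(D|g|^{0-})\big].
\]
This is at most $-c\gamma\sqrt T\delta f'$ outside $A_1$ and at most $CDf'$ inside. Dynkin's formula gives $\int GLf=\max f-\int\nu f\ge\frac12\max f$.

Now $Gf'=\eta we^{-S/\sqrt T}$, and powers of $\gamma$ are $e^{o(1/\sqrt T)}$. It follows that $\max f$, and the integral of $w$ over a $2D$-neighborhood of the orbit $g=-\delta/2$, are both at most $e^{C/\sqrt T}w^*$. On discs of radius $D$ the equation for $w$ has bounded coefficients after rescaling, so Harnack's inequality and the interior gradient estimate \cite{GT} hold with uniform constants. We obtain
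\begin{equation}\label{eq:crude}
w\le e^{C/\sqrt T}w^*\ \text{ on }g=-\delta/2,\qquad \nu e^{S/T}\le e^{-c/T}w^* .
\end{equation}

Let $\qb_*$ be the minimum of $S$, and put $S_*=S(\qb_*)$ and $w_0=w(\qb_*)$. On the disc of radius $\gamma D$ about $\qb_*$, the gradient estimate gives $w=w_0+O(\gamma w^*)$. Run the diffusion generated by $\Lh$ until it hits this disc or the orbit $g=-\delta/2$.

We have $\Lh S=-\gamma|\nabla S|^2+O(D)$, and $|\nabla S|^2\ge c(S-S_*)$ near $\qb_*$. Hence $\Lh(S-S_*)^{-p}\ge cD$ for a large fixed $p$. The mean duration of the run is therefore at most $\gamma^{-N_0}$, with $N_0$ independent of $N$. Also $\Lh e^{S/2T}\le C\gamma e^{S_*/2T}$. For a start in $g\le-\delta$, the run thus ends on the outer orbit with probability at most $e^{-c\delta/T}$.

Choose $N>N_0$. The mean of $\int|V|dt$ is then uniformly $o(1)$, and expansion of the exponential with the Markov property gives $\langle e^{2\int|V|dt}\rangle=1+o(1)$. Apply the Feynman--Kac formula to $(\Lh+V)w=-\nu e^{S/T}$. By Eq.~(\ref{eq:crude}), the Schwarz inequality, and $\delta\gg\sqrt T$, the outer orbit and the source contribute $o(w^*)$. Thus $w=w_0+o(w^*)$ uniformly on $g\le-\delta$, which is Eq.~(\ref{eq:w}).

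\section{Passage near the saddle}

Here $T\le C\gamma^2$ and $\delta=\gamma^{4/5}$. We put $m=\gamma^{7/5}$ and $\ell=\ln(1/\gamma)$. Then
\[
\gamma\delta\ll\delta^2\ell\ll\gamma^{3/2}\ll m\ll\gamma,
\]
and powers of $\gamma$ are $\exp[o(\gamma^{3/2})/T]$. Let $\cN$ be the part $|g|\le5\delta$ of a fixed small neighborhood of a loop that includes the square. Put $R=\min(r^2,\delta)+T$. On $\cN$, both $|g|$ and $\delta r^2$ are $O(R)$.

We consider generators $\cL=D\Delta\pm X+\gamma(\Bb_0+\gamma\Bb_1)\cdot\nabla$, with fixed smooth fields that vanish at the origin and $|\oint\Bb_0\cdot\nabla g\,dt|=F(0)$. We call $\cL$ {\it descending} if this integral is negative. For the sign $-X$, the roles of $x$ and $y$ are exchanged below. If $s$ solves Eq.~(\ref{eq:loop}) with $\pm X$ in place of $X$, then
\begin{equation}\label{eq:basic}
\cL(g+\gamma s)=\gamma(\Bb_0\cdot\nabla g+U)+O(\gamma R).
\end{equation}
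In particular, the phase $\varphi$ constructed for $\cL$ satisfies $\cL\varphi=O(R)$ and $\nabla\varphi=O(r/\gamma)$, so that $\cL\cos\varphi=O(R)$. Reversing the drift leaves $\varphi$ unchanged.

{\it A Lyapunov function.} For each $\cL$ there is a function $\Lambda$ on $\cN$ with
\begin{equation}\label{eq:Lambda}
\cL\Lambda\le-\gamma R,\qquad|\Lambda|\le C\delta^2\ell,\qquad|\nabla\Lambda|^2=o(R).
\end{equation}
Indeed, Eq.~(\ref{eq:basic}) provides a single-valued multiple $\Lambda_0$ of some $g+\gamma s$ with $\cL\Lambda_0=-\gamma|\nabla g|^2+O(\gamma R)$. Let $\chi_0$ be a fixed cutoff in the square, equal to 1 near the saddle, and take
\[
\Lambda=C_1\delta\ell\Lambda_0-C_2\chi_0\Big[\gamma\delta\ln\frac{x^2+\delta}{y^2+\delta}+D\ln(x^2+C_0D)\Big].
\]
Applied to the first term in brackets, $\cL$ gives at least $c\gamma\min(r^2,\delta)-o(\gamma R)$. For the second, put $t=x^2/(x^2+C_0D)$ and use $\cL x=\lambda x+O(\gamma r+D)$. For large $C_0$,
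\[
\cL\ln(x^2+C_0D)=2\lambda t+\frac{2|\nabla x|^2}{C_0}(1-t)(1-2t)+O\Big((\gamma r+D)\sqrt{t/D}\Big)\ge c-\frac{C\gamma^2r^2}{D}.
\]
Since $\gamma^2r^2=o(\gamma R)$, the bracket supplies the required decrease where $\chi_0=1$. Elsewhere $|\nabla g|\ge c$, and the term with $C_1\gg C_2$ dominates both $\gamma R$ and the cutoff errors $O(\gamma\delta\ell)$. The other two bounds in Eq.~(\ref{eq:Lambda}) follow directly from the formula for $\Lambda$.

{\it Barriers.} For descending $\cL$, Eq.~(\ref{eq:basic}) provides $\bar S=\beta_0g+\gamma s$ with $\cL\bar S=-\gamma\beta_0^2|\nabla g|^2+O(\gamma R)$. For $\cL=L$ this is the function in Eq.~(\ref{eq:match}). Let $\cL^+=\cL+2\gamma\nabla\bar S\cdot\nabla$, and let $\Lambda^+$ be its Lyapunov function. For any $\Phi$,
\[
Te^{-\Phi/T}\cL e^{\Phi/T}=O(\gamma R)+\cL^+(\Phi-\bar S)+\gamma|\nabla(\Phi-\bar S)|^2 .
\]
If $\cL^+Y\le C\gamma R$ and $|\nabla Y|^2\le CR$, it follows that, for a large constant $C'$,
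\begin{equation}\label{eq:barrier}
\cL e^{\Phi/T}\le0,\qquad\Phi=\bar S+Y+C'\Lambda^+ .
\end{equation}
Define the {\it sleeve} as the part of $\cN$ with $-4\delta<g<C_3\gamma$ on the loop's side of the line $x+y=0$. Its outer boundary lies on $g=C_3\gamma$ and on this line. For large $C_3$ we have $\bar S\ge\beta_0g/2\ge0$ there. By Eq.~(\ref{eq:barrier}) with $Y=0$, the probability of leaving the sleeve through the outer boundary is at most
\begin{equation}\label{eq:trap}
\exp\{[\bar S(\qb)+C\delta^2\ell]/T\}.
\end{equation}

{\it Descent.} Let a descending diffusion start at a point with $r\le C\sqrt\delta$ and $|g|\le m$. Suppose that either (a) the point lies in the well of the loop and $g=-m$, or (b) $|x|\ge\delta$ and $|y|\le2|x|$, with $x$ of the same sign as on the loop. We claim that, with probability $1-O(\gamma^{1/4})$, the diffusion reaches $g=-4\delta$ in this well without leaving $\cN$, and that $1-\cos\varphi\le\gamma^{1/4}$ on the way.

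In case (a) the first assertion follows from Eq.~(\ref{eq:trap}). In case (b), as long as $|x|>\delta/2$ and $|y|<3|x|$, the variables $\ln|x|$ and $y/x$ have drifts $\lambda+o(1)$ and $-2\lambda y/x+o(1)$. Their diffusion coefficients are $O(D/\delta^2)=O(\gamma^{7/5})$. By Doob's inequality, with probability $1-O(\gamma)$ the path reaches a fixed small value of $|x|$ within a time $C\ell$, without leaving this region.

Meanwhile $g$ and $\bar S$ have martingale parts of variance $O(\gamma^3\ell)$. The drift of $g$ is $O(\gamma)$, so the path stays in $\cN$. The drift of $\bar S$ integrates to at most $-c\gamma$. With probability $1-O(\gamma\ell)$ the path therefore ends in the sleeve with $\bar S\le-c\gamma/2$, and Eq.~(\ref{eq:trap}) applies.

Finally, $1-\cos\varphi+C(\Lambda-\min\Lambda)/\gamma$ is a nonnegative supermartingale in $\cN$ with initial value $O(\gamma^{1/2})$. The maximal inequality gives the assertion about the phase.

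{\it The occupied well.} Apply Eq.~(\ref{eq:barrier}) to $L$ on the first loop, with $Y=-m(1-\cos\varphi)$ and $\varphi$ the phase of $L^+$. This is allowed because $m\ll\gamma$ and $m^2/\gamma^2=\delta$. On the outer boundary of the sleeve, $|Y|\le Cmg/\gamma\ll\bar S$. Let $h_n$ be the maximum of $h$ on the orbit $g=-n\delta$. The maximum principle gives
\[
h\le e^{(\Phi+C\delta^2\ell)/T}+h_4
\]
in the sleeve. The barrier $e^{S/2T}$ gives $h_4\le h_3/2$. Evaluating the displayed bound on $g=-3\delta$, we find $h_4\le e^{-(3\beta_0\delta-C\gamma)/T}$. By Eq.~(\ref{eq:match}), in the band
\begin{equation}\label{eq:upper}
u\le\exp\{[\gamma^{3/2}-m(1-\cos\varphi)]/T\}+e^{-c\delta/T}.
\end{equation}

For a lower bound use the box $Z=\{\delta\le-x\le2\delta,\ \delta\le y\le2\delta\}$. Its points are of type (b) for $L$ on the second loop. Descent and the barrier $e^{S/2T}$ in $\Omega_2$ give $h\ge1/2$ on $Z$. The points of $Z$ are also of type (b), on the first loop, for the descending generator $\cL^-=D\Delta-(\Kb+2\gamma\nabla\bar S)\cdot\nabla$.

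We have $e^{\bar S/T}L^*e^{-\bar S/T}=\cL^-+\bar V$ with $|\bar V|\le C\gamma R/T$. Kill both diffusions when they leave $\cN\cap\{g>-4\delta\}$. The function $h$ dominates its own evolution under the killed semigroup of $L$. Passing to the adjoint, we obtain for every $t$
\[
\int_{\rm band}he^{-\bar S/T}d\qb\ \ge\ \int_Zhe^{-\bar S/T}
\Big\langle e^{\int_0^t\bar Vdt'}\,{\bf 1}_{\rm band}(\qb_t)\Big\rangle^-_{\qb}\,d\qb ,
\]
where the average is over surviving paths of $\cL^-$ started at $\qb$.

By Eq.~(\ref{eq:Lambda}), the mean of $\gamma\int R\,dt$ over the lifetime is $O(\delta^2\ell)$. By descent the path reaches $g=-3\delta/2$ with probability $1-o(1)$. It then stays in the band for a unit time with probability $1-o(1)$. So with probability at least $1/2$ it spends a unit time in the band, has weight at least $e^{-C\delta^2\ell/T}$ throughout, and lives at most $t_1=C\delta^2\ell/D$. Integrating over $0\le t\le t_1$ and using Eq.~(\ref{eq:match}), we get
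\begin{equation}\label{eq:lower}
\int_{\rm band}u\,d\qb\ge e^{-\gamma^{3/2}/T}.
\end{equation}
By Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}), the set $1-\cos\varphi>\gamma^{1/20}$ carries an exponentially small fraction of the mass of the band. On the rest of the band, $|e^{ik\psi}-1|\le C|k|\gamma^{1/40}\to0$. With Eq.~(\ref{eq:mass}) this proves Eq.~(\ref{eq:pin}) in $\Omega_1$. Equations (\ref{eq:mass}) and (\ref{eq:lower}) and $w_0j\to1$ also give $w_0\le e^{2\gamma^{3/2}/T}$.

{\it The empty well.} Let ${\cal W}$ be the union of $\Omega_1$ and the part $g<C_3\gamma$ of the layer $\cN$ of the first loop. Remove from it the points of the square with $x\le-\sqrt\delta$ or $y\le-\sqrt\delta$, and the points of $\Omega_2$ with $g\le-m$. On ${\cal W}\cap\cN$ use Eq.~(\ref{eq:barrier}) with $Y=\chi_0\max(-y,0)^3$. This is allowed because $XY\le0$ where $\chi_0=1$, and $-y\le\sqrt\delta$ throughout, while $-y\le C\gamma$ where $\chi_0$ varies.

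Call an exit from ${\cal W}$ bad if it occurs on $g=C_3\gamma$, on $y=-\sqrt\delta$, or on $x=-\sqrt\delta$ with $g>m$. At a bad exit $\Phi\ge cm$. On $y=-\sqrt\delta$ this holds because $Y=\delta^{3/2}\gg m$. Every other exit point is of type (a) or (b) for $L$ on the second loop.

Let $f$ be $e^{\Phi/T}$ times a cutoff that rises from 0 to 1 across the band of $\Omega_1$. Then $Lf\le0$ in ${\cal W}$ outside this band. Dynkin's formula, Eqs.~(\ref{eq:w}) and (\ref{eq:match}), and the bound on $w_0$ give
\[
e^{cm/T}\,{\rm Prob}(\text{first exit is bad})\le\int_{\rm band}G|Lf|\,d\qb\le e^{4\gamma^{3/2}/T}.
\]
A bad first exit is therefore exponentially unlikely. After any other exit the descent statement applies. From $g=-4\delta$, a return to the band before reaching $A_2$ has probability at most $e^{-c\delta/T}$. Hence the probability of ever visiting the band of $\Omega_2$ with $1-\cos\varphi>\gamma^{1/4}$ before reaching $A_2$ is $O(\gamma^{1/4})$.

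From any starting point, the mean time spent in this band before reaching $A_2$ is at most $C\delta\tau(-\delta)/\gamma$. This follows from Dynkin's formula for the function with $p=2$ used in Eq.~(\ref{eq:mass}). By the strong Markov property and Eq.~(\ref{eq:match}), the left-hand side of Eq.~(\ref{eq:pin}) in $\Omega_2$ is $O(|k|\gamma^{1/8}+\gamma^{1/4})$, which tends to zero.

\end{document}
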